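\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Isom}{Isom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Nonlocal curvature and limit sets]{Nonlocal Curvature and Limit Sets:\\ the Sharp Range of Orders}
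\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed locally conformally flat manifold with positive scalar curvature and $Q_{2\gamma}\geq0$. The limit set of its Kleinian group is known to have Hausdorff dimension at most $\frac{n-2\gamma}{2}$ when $\gamma\leq2$. We show that this estimate holds for all $1<\gamma\leq3$, and that it fails for every $\gamma>3$. For $1<\gamma<2$ we also replace the pointwise condition on the scalar curvature by nonnegativity of the Yamabe constant. One consequence is the strong maximum principle for the sixth order GJMS operator on closed locally conformally flat manifolds of dimension $n\geq7$ with $R_g>0$ and $Q_6>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Schoen--Yau \cite{SY}, a closed locally conformally flat manifold $(M^n,g)$ with $R_g>0$ is a quotient $(\dS^n\setminus\Lambda)/\Gamma$, where $\Gamma$ is a Kleinian group whose limit set $\Lambda$ satisfies
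\[
\dimH(\Lambda)<\frac{n-2}{2}.
\]
Scalar curvature is the case $\gamma=1$ of the family of curvatures $Q_{2\gamma}$ attached to the conformally covariant operators $P_{2\gamma}$ of \cite{GZ,CG}. One may ask for which $\gamma$ the additional condition $Q_{2\gamma}\geq0$ lowers the bound to $\frac{n-2\gamma}{2}$.

Chang--Hang--Yang \cite{CHY} treated $\gamma=2$ (see also \cite{MQ}). Gonz\'alez--Mazzeo--Sire \cite{GMS} studied all orders when the singular set is a smooth submanifold. The closest result to ours is due to Zhang \cite{Z}, who proved the bound for $1<\gamma<2$, with strict inequality if $Q_{2\gamma}>0$.\footnote{In the arXiv version of \cite{Z} that we follow, the main theorem has the upper limit $\max\{2,n/2\}$. The abstract and the proof concern $\gamma<2$.} His argument compares fractional Laplacians of order $2\gamma-2<2$, and so it stops at $\gamma=2$. In this paper we determine the exact range of $\gamma$.

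Throughout, $n\geq3$, and a \emph{Kleinian manifold} is a closed connected quotient $M^n=\Omega/\Gamma$ with a metric $g$ in the induced conformal class. Here $\Omega=\dS^n\setminus\Lambda$, and $\Gamma$ is torsion-free and convex cocompact. Every closed locally conformally flat manifold with $R_g>0$ has a finite cover of this kind \cite{SY,I2}. As in \cite{Z}, the operator $P_{2\gamma}$ is defined by the hyperbolic filling $X=\dH^{n+1}/\Gamma$. Our main theorem is the following.

\begin{theorem}\label{t:main}
Let $(M^n,g)$ be a Kleinian manifold with $R_g\geq0$, and suppose that $Q_{2\gamma}\geq0$ for some $1<\gamma\leq\min\{3,n/2\}$. If $\gamma=3$, suppose also that the universal cover is not homothetic to $\dS^{n/2}\times\dH^{n/2}$, which is automatic when $R_g\not\equiv0$. Then
\begin{equation}\label{e:main}
\dimH(\Lambda)\leq\frac{n-2\gamma}{2}.
\end{equation}
The inequality is strict if $\gamma<n/2$ and $Q_{2\gamma}\not\equiv0$.
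\end{theorem}

\begin{remark}
Example \ref{ex:product} shows that equality occurs in \eqref{e:main}, and that the scalar-flat product must be excluded.
\end{remark}

The number $3$ cannot be increased, even if both curvatures are strictly positive.

\begin{theorem}\label{t:sharp}
For every $\gamma>3$ there is a Kleinian manifold $(M^n,g)$ with $n>2\gamma$, $R_g>0$ and $Q_{2\gamma}>0$, such that $\dimH(\Lambda)>\frac{n-2\gamma}{2}$.
\end{theorem}

In the range covered by \cite{Z}, the two curvature conditions need not hold for the same metric.

\begin{theorem}\label{t:yamabe}
Let $(M^n,g)$ be a Kleinian manifold with nonnegative Yamabe constant. Suppose that $Q_{2\gamma}\geq0$ for some $1<\gamma<2$ with $\gamma\leq n/2$. Then both conclusions of Theorem \ref{t:main} hold.
\end{theorem}

\begin{remark}
We do not know whether a positive Yamabe constant is enough when $2<\gamma\leq3$.
\end{remark}

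We give two applications. Gong--Li--Wei \cite{GLW} recently found a closed manifold with $R_g,Q_4,Q_6>0$ on which $P_6$ violates the maximum principle. As they point out, their example says nothing about the locally conformally flat case. In that case the maximum principle holds, with no condition on $Q_4$.

\begin{theorem}
Let $(M^n,g)$, $n\geq7$, be closed, connected and locally conformally flat, with $R_g>0$, $Q_6\geq0$ and $Q_6\not\equiv0$. Then $P_6$ is invertible and its Green function is positive. In particular, $P_6u\geq0$ implies $u>0$ or $u\equiv0$.
\end{theorem}

\begin{proof}
Since $Q_6$ is local, Theorem \ref{t:main} applies to a finite cover. Hence the Poincar\'e exponent of $\Gamma=\pi_1(M^n)$ is less than $\frac{n-6}{2}$. As in Qing--Raske \cite{QR}, the series $\sum_{h\in\Gamma}|h'(x')|^{\frac{n-6}{2}}|x-hx'|^{6-n}$ then converges, and it defines a right inverse of $P_6$ with positive kernel. A surjective self-adjoint operator is injective.
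\end{proof}

The second application extends the topological classification in \cite{Z} from $n\leq5$ to $n\leq8$.

\begin{theorem}
Let $(M^n,g)$ be a Kleinian manifold with $R_g>0$ and $Q_{2\gamma}\geq0$, where $1<\gamma\leq\min\{3,n/2\}$.
\begin{enumerate}
\item If $\gamma>\frac{n-2}{2}$, or if $\gamma=\frac{n-2}{2}$ and $Q_{2\gamma}\not\equiv0$, then a finite cover of $M^n$ is diffeomorphic to $\dS^n$ or to $\#_k(\dS^1\times\dS^{n-1})$.
\item If $\gamma=n/2$, then $\Gamma$ is trivial or infinite cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), Theorem \ref{t:main} gives $\dimH(\Lambda)<1$, and this implies the conclusion by \cite[Theorem 6.1]{I1}. In (2) it gives $\dimH(\Lambda)=0$, so $\Gamma$ is elementary.
\end{proof}

The proof of Theorem \ref{t:main} is by duality. Assuming that \eqref{e:main} fails, we integrate $Q_{2\gamma}$ against the conformal factor of Nayatani's metric \cite{N} and show that the result is negative. Hang--Yang \cite{HY} used a power of the Green function in a similar way for $P_4$. We do not need a pointwise sign for the curvature of Nayatani's metric. Instead, Proposition \ref{p:identity} splits it into a term with a sign and a second order term, and the latter is controlled by $R_g\geq0$ after integration by parts.

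\section{Preliminaries}

\subsection{Kleinian Groups and Nayatani's Metric}

We use upper half-space coordinates $(x,t)$ on $\dH^{n+1}$ with $\infty\in\Omega$, and write $p_\xi=t/(t^2+|x-\xi|^2)$. Let $\delta=\dimH(\Lambda)$. We need three known facts about a non-elementary $\Gamma$.
\begin{enumerate}
\item[(K1)] (Patterson, Sullivan \cite{Su}.) The number $\delta$ is positive and equals the Poincar\'e exponent. There is a non-atomic probability measure $\mu$ on $\Lambda$ for which $\varphi=\int p_\xi^\delta\,d\mu(\xi)$ is $\Gamma$-invariant.
\item[(K2)] (Nayatani \cite{N}.) The Yamabe constant of $M^n$ has the sign of $\frac{n-2}{2}-\delta$.
\item[(K3)] (Chang--Qing--Yang \cite{CQY}.) If $g$ lifts to $e^{2w}|dx|^2$, then $e^w$ is comparable to $\operatorname{dist}(\cdot,\Lambda)^{-1}$ near $\Lambda$.
\end{enumerate}
Elementary groups have $\delta=0$, and for them Theorems \ref{t:main} and \ref{t:yamabe} are trivial. From now on $0<\delta\leq\frac{n-2}{2}$.

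Let $r$ be the geodesic defining function of $g$, so that the hyperbolic metric is $g_+=r^{-2}(dr^2+h_r)$ near $M^n$. Call a smooth function on $\overline X$ \emph{even} if it is smooth in $r^2$ near $M^n$, or equivalently in $(x,t^2)$ near $\Omega$. The family $h_r$ and the ratio $r/t$ are even. Put
\[
y=\varphi^{1/\delta}.
\]
Then $y/r$ is even and positive near $M^n$, and $y^2g_+|_{TM}$ is Nayatani's metric. Unless indicated otherwise, derivatives, norms and integrals on $X$ refer to $g_+$.

\subsection{Fractional GJMS Operators and a Green Formula}

Set
\[
a=\frac n2-\gamma,\qquad L_i=-\Delta+(a+2i)(a+2i-n)=L_0+4i(i-\gamma).
\]
Let $\gamma\in(0,n/2)\setminus\dZ$ and $f\in C^\infty(M^n)$. By \cite{GZ}, there is a unique solution of $L_0V_f=0$ of the form $V_f=r^aF+r^{n-a}G$, with $F$ and $G$ even and $F|_M=f$. One defines
\[
P_{2\gamma}f=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}\,G|_M,\qquad Q_{2\gamma}=a^{-1}P_{2\gamma}(1).
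\]
The operator $P_{2\gamma}$ is self-adjoint and conformally covariant. The curvature $Q_{2\gamma}$ extends continuously to all $\gamma\in(0,n/2]$. At integer $\gamma$ one obtains the GJMS operators and their $Q$ curvatures.

The Poisson kernel of $X$ is the sum over $\Gamma$ of that of $\dH^{n+1}$ (see \cite{PP}). Therefore
\begin{equation}\label{e:poisson}
V_f(x,t)=t^a\int_{\dR^n}k_\gamma(\zeta)\,(e^{aw}f)(x+t\zeta)\,d\zeta,
\end{equation}
where $k_\gamma$ is the probability density proportional to $(1+|\zeta|^2)^{-\frac n2-\gamma}$. We write $V=V_1$. By \eqref{e:poisson}, $V$ is positive, and
\begin{equation}\label{e:lower}
V\geq c\,r^a\quad\text{on }\{r\leq r_0\},
\end{equation}
with $c,r_0>0$ independent of $\gamma\in(1,3)$.

The next lemma is where the pointwise sign of $R_g$ enters. It is a form of the positivity of the scalar curvature of the adapted metric of Case--Chang \cite{CaCh}.

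\begin{lemma}\label{l:gradient}
If $R_g\geq0$ and $\gamma\in(1,n/2)\setminus\dZ$, then $|\nabla V|\leq aV$.
\end{lemma}

\begin{proof}
The function $e^{\frac{n-2}{2}w}$ is superharmonic on $\dR^n\setminus\Lambda$. So is $e^{aw}$, since $0<a<\frac{n-2}{2}$. By (K3) it tends to $+\infty$ at $\Lambda$, so it is superharmonic on $\dR^n$. Its spherical means decrease with the radius, and \eqref{e:poisson} gives $t\partial_tV\leq aV$. Here $t\partial_t$ is the unit vector pointing to $\infty$. Any point of the dense set $\Omega$ may be placed at $\infty$, and the lemma follows.
\end{proof}

The following identity is a variant of the extension formulas in \cite{CaCh}.

\begin{lemma}\label{l:green}
Let $\gamma\in(0,n/2)\setminus\dZ$, and let $j>\gamma$ be an integer. Let $\Phi\in C^\infty(X)$, and suppose that $r^{-a}\Phi$ is even with boundary value $\phi$. Then for every $f\in C^\infty(M^n)$,
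\[
\int_XV_f\,L_0L_1\cdots L_{j-1}\Phi=C_j(\gamma)\int_M\phi\,P_{2\gamma}f\dvol_g,
\]
where $C_j(\gamma)=2^{2j-1-2\gamma}(j-1)!\,\Gamma(j-\gamma)/\Gamma(\gamma)>0$.
\end{lemma}

\begin{proof}
If $E$ is even, then $\Delta(r^pE)=p(p-n)r^pE+r^{p+2}E'$ with $E'$ even. Applying $L_0,L_1,\dots$ in turn gives $L_0\cdots L_{j-1}\Phi=O(r^{a+2j})$, so the left side converges. Moreover, $\Xi=L_1\cdots L_{j-1}\Phi$ is $r^a$ times an even function with boundary value $\phi\prod_{i=1}^{j-1}4i(i-\gamma)$. Green's identity gives
\[
\int_{r>\epsilon}V_f\,L_0\Xi=\epsilon^{-n}\int_{r=\epsilon}\big(V_f\,r\partial_r\Xi-\Xi\,r\partial_rV_f\big)\dvol_{h_\epsilon}.
\]
The part $r^aF$ of $V_f$ contributes only powers $\epsilon^{2l-2\gamma}$ with $l\in\dZ$. None of them is constant, and the negative ones cancel because the left side converges. The part $r^{n-a}G$ contributes $-2\gamma\prod_{i=1}^{j-1}4i(i-\gamma)\int_M\phi\,G$ in the limit. Finally, $-\gamma\prod_{i=1}^{j-1}(i-\gamma)=\Gamma(j-\gamma)/\Gamma(-\gamma)$.
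\end{proof}

\section{Moments of the Patterson--Sullivan Measure}

We will apply Lemma \ref{l:green} to $\Phi=y^a$, and this section contains the pointwise computation that is needed. Related expansions for powers of Riesz potentials in $\dR^n$ appear in \cite{LX,VZ}. We use the constants
\[
D=\delta+1,\qquad\kappa=a+2-\delta,\qquad\text{so that}\quad a=D+\kappa-3.
\]

\subsection{Differentiation Rules}

At each point of $\dH^{n+1}$, let $\E$ denote the average over $\xi$ with respect to the probability measure $\varphi^{-1}p_\xi^\delta\,d\mu$. The unit vector $e=\nabla\log p_\xi$ satisfies $\nabla e=e\otimes e-g_+$. Define
\[
b=\E e=\nabla\log y,\qquad Y=e-b,\qquad s=|Y|^2,\qquad\sigma=\E s=1-|b|^2,
\]
and
\begin{gather*}
B=D\,\E[Y\otimes Y],\quad K=\E[s\,Y\otimes Y],\quad m=\E[sY],\quad m'=\E[s^2Y],\\
S=\E s^2,\qquad\omega_2=S-\sigma^2,\qquad\omega_3=\E s^3-\sigma S.
\end{gather*}
These averages descend to $X$. We have $B\geq0$ and $\tr B=D\sigma$, and H\"older's inequality gives $\omega_2,\omega_3\geq0$.

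The \emph{degree} of a scalar built from these moments is its total degree in $Y$. Thus $\sigma$ has degree $2$, while $\sigma^2$, $S$ and $|B|^2$ have degree $4$. Since $Y=\nabla\log(p_\xi/y)$ and $p_\xi/y$ is even, a scalar of degree $2j$ is $r^{2j}$ times an even function. Also $r^{-2}\sigma>0$ on $M^n$, because $\xi\mapsto(x-\xi)/|x-\xi|^2$ is injective and $\mu$ is not a point mass.

Differentiating under the integral gives $\nabla\E F=\E[\nabla F+\delta\,Y\otimes F]$. Together with $|e|=1$, this yields
\begin{gather*}
\nabla b=b\otimes b-g_++B,\qquad\nabla Y=Y\otimes Y+Y\otimes b+b\otimes Y-B,\\
2\langle b,Y\rangle=\sigma-s,\qquad\nabla s=(s+\sigma)Y+2sb-2BY.
\end{gather*}
In particular $\dv b=\delta\sigma-n$, $\dv Y=-\delta\sigma$, $\langle\nabla s,Y\rangle=2\sigma s-2B(Y,Y)$, and
\begin{equation}\label{e:contractions}
2Bb=-Dm,\qquad2\langle b,m\rangle=-\omega_2,\qquad2\langle b,m'\rangle=-\omega_3.
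\end{equation}
The same rule gives
\begin{equation}\label{e:first}
\begin{aligned}
\dv m&=2\sigma^2-\tfrac2D|B|^2+\delta\omega_2,\\
\dv m'&=4\sigma S-4\langle B,K\rangle+\delta\omega_3,\\
\dv B&=D\big((D-\tfrac12)m+\sigma b\big),\\
\nabla m&=(D+1)K-\tfrac\delta D\sigma B-\tfrac2DB^2+3b\otimes m+m\otimes b,\\
\nabla_bB&=\tfrac{D+1}{2}(\sigma B-DK)+2|b|^2B-\tfrac D2(b\otimes m+m\otimes b).
\end{aligned}
\end{equation}

For $G$ of degree $2j$, put $\hn G=\nabla G-2jGb=y^{2j}\nabla(y^{-2j}G)$. Then
\begin{equation}\label{e:gradients}
\hn\sigma=Dm,\qquad\hn S=(D+1)m'+2\sigma m-4Bm.
\end{equation}
Since $\Delta y^p=\big(p(p-n)-p(p-\delta)\sigma\big)y^p$, we have
\[
\big(-\Delta+p(p-n)\big)(y^{p-2j}G)=y^{p-2j}\,\cD_pG,
\]
where
\begin{equation}\label{e:Dp}
\cD_pG=-\dv\hn G-2(p-j)\langle b,\hn G\rangle+p(p-\delta)\sigma G.
\end{equation}
Applying this three times, we obtain
\begin{equation}\label{e:chain}
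L_0y^a=-a(\delta-a)\,y^a\sigma,\qquad L_1(y^a\sigma)=y^a\Psi,\qquad L_2(y^a\Psi)=y^a\,\cD_{a+4}\Psi,
\end{equation}
where, by \eqref{e:contractions}--\eqref{e:Dp},
\[
\Psi=\cD_{a+2}\sigma=2|B|^2+D(\kappa-1)S+(\kappa^2-\kappa-D)\sigma^2.
\]

\subsection{The Main Identity}

On scalars of degree $4$, define $\cL=\cD_{a+2}-2\kappa\sigma$. Let
\[
\Theta=\Psi+DS+(3\kappa+1)\sigma^2=2|B|^2+\kappa DS+\big((\kappa+1)^2-D\big)\sigma^2.
\]

\begin{proposition}\label{p:identity}
We have $\cD_{a+4}\Psi=\cL\Theta+\mathcal E$, where
\begin{align*}
\mathcal E={}&\kappa D(D+1)\,\omega_3+D(\kappa D+3\kappa^2+\kappa+2)\,\sigma\omega_2+2(\kappa+1)D^2|m|^2\\
&+8\tr\big(B(\sigma I-B)^2\big)+\kappa(D+\kappa+1)(D+3\kappa+1)\,\sigma^3.
\end{align*}
If $\kappa\geq0$, then $\mathcal E\geq\kappa\sigma^3$. If moreover $\gamma\leq3$, then $\Theta\geq0$.
\end{proposition}

\begin{proof}
By \eqref{e:Dp}, for $G$ of degree $4$,
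\begin{equation}\label{e:difference}
(\cD_{a+4}-\cL)G=-4\langle b,\hn G\rangle+2(D+3\kappa+1)\sigma G.
\end{equation}
Hence
\begin{equation}\label{e:sum}
\cD_{a+4}\Psi-\cL\Theta=-4\langle b,\hn\Psi\rangle+2(D+3\kappa+1)\sigma\Psi-D\,\cL S-(3\kappa+1)\cL\sigma^2.
\end{equation}

We start with the first term. From \eqref{e:contractions}--\eqref{e:gradients},
\begin{align*}
\langle b,\hn\sigma^2\rangle&=-D\sigma\omega_2,\\
\langle b,\hn S\rangle&=-\tfrac{D+1}{2}\omega_3-\sigma\omega_2+2D|m|^2,\\
\langle b,\hn|B|^2\rangle&=(D+1)\big(\sigma|B|^2-D\langle B,K\rangle\big)+D^2|m|^2.
\end{align*}
Therefore
\begin{equation}\label{e:drift}
\begin{aligned}
-4\langle b,\hn\Psi\rangle={}&8(D+1)\big(D\langle B,K\rangle-\sigma|B|^2\big)-8\kappa D^2|m|^2\\
&+2D(D+1)(\kappa-1)\omega_3+4D(\kappa^2-1-D)\sigma\omega_2.
\end{aligned}
\end{equation}

Next write $\dv_aZ=\dv Z+2a\langle b,Z\rangle$, so that $\cL G=-\dv_a\hn G+a\kappa\sigma G$. The same formulas give
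\begin{align*}
\dv_a(\sigma m)&=D|m|^2+2\sigma^3-\tfrac2D\sigma|B|^2+(1-\kappa)\sigma\omega_2,\\
\dv_am'&=4\sigma S-4\langle B,K\rangle+(2-\kappa)\omega_3,\\
\dv_a(Bm)&=D(\tfrac12-\kappa)|m|^2-\tfrac D2\sigma\omega_2+(D+1)\langle B,K\rangle-\tfrac\delta D\sigma|B|^2-\tfrac2D\tr B^3.
\end{align*}
By \eqref{e:gradients}, it follows that
\begin{equation}\label{e:Lsigma}
\cL\sigma^2=-2D^2|m|^2+4\sigma|B|^2-2D(1-\kappa)\sigma\omega_2+(a\kappa-4D)\sigma^3
\end{equation}
and
\begin{equation}\label{e:LS}
\begin{aligned}
\cL S={}&(D+1)(\kappa-2)\omega_3+8(D+1)\langle B,K\rangle-4\kappa D|m|^2+(\tfrac8D-4)\sigma|B|^2\\
&-\tfrac8D\tr B^3+(a\kappa+2\kappa-6D-6)\sigma\omega_2+(a\kappa-4D-8)\sigma^3.
\end{aligned}
\end{equation}

Insert \eqref{e:drift}--\eqref{e:LS} into \eqref{e:sum}, using $S=\sigma^2+\omega_2$ and $a=D+\kappa-3$. The terms $\langle B,K\rangle$ cancel. The coefficients of $\omega_3$, $\sigma\omega_2$ and $|m|^2$ are those in $\mathcal E$. What remains is
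\[
8\tr B^3-16\sigma|B|^2+8D\sigma^3+\kappa(D+\kappa+1)(D+3\kappa+1)\sigma^3.
\]
Since $\tr B=D\sigma$, this proves the identity. Every term of $\mathcal E$ is nonnegative when $\kappa\geq0$, and the last is at least $\kappa\sigma^3$.

Finally, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
|B|^2\geq\frac{D^2\sigma^2}{n+1}\geq\Big(D-\frac{n+1}{4}\Big)\sigma^2.
\end{equation}
If $\gamma\leq3$, then $n=2a+2\gamma\leq2(D+\kappa)$, so $2|B|^2\geq(D-\kappa-\frac12)\sigma^2$. Hence $\Theta\geq\frac12\sigma^2$.
\end{proof}

\section{The Dimension Estimate for the Limit Set}

In this section $\phi=(y/r)^a|_M$, a positive function on $M^n$. Theorems \ref{t:main} and \ref{t:yamabe} follow from two integral inequalities, neither of which assumes a sign for $Q_{2\gamma}$.

\begin{proposition}\label{p:negative}
Suppose that $R_g\geq0$, $1<\gamma\leq\min\{3,n/2\}$ and $a<\delta<a+2$. Then
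\[
\int_MQ_{2\gamma}\,\phi\dvol_g<0.
\]
\end{proposition}

\begin{proof}
Note that $\kappa>0$. Assume first that $\gamma\notin\dZ$ and $\gamma<n/2$. The operators $L_i$ commute. So Lemma \ref{l:green} with $j=3$, $f=1$ and $\Phi=y^a$, combined with \eqref{e:chain} and Proposition \ref{p:identity}, gives
\begin{equation}\label{e:pairing}
C_3(\gamma)\int_MQ_{2\gamma}\,\phi\dvol_g=-(\delta-a)\int_XVy^a\,(\cL\Theta+\mathcal E).
\end{equation}

We claim that $\int_XVy^a\,\cL\Theta\geq0$. Since $\gamma>1$, both $y^2V$ and $y^{a-2}\Theta$ have the form $r^{a+2}h$ with $h$ bounded and $r\partial_rh=O(r^2)$. The boundary term in Green's identity on $\{r>\epsilon\}$ is therefore $O(\epsilon^{2a+6-n})=O(\epsilon^{6-2\gamma})$, which tends to zero. Thus
\[
\int_XVy^a\,\cD_{a+2}\Theta=\int_Xy^2V\,L_1(y^{a-2}\Theta)=\int_Xy^{a-2}\Theta\,L_1(y^2V).
\]
By $L_0V=0$ and Lemma \ref{l:gradient},
\[
\frac{L_1(y^2V)}{y^2V}=4a-4\langle b,\nabla\log V\rangle+2(2-\delta)\sigma\geq4a(1-|b|)+2(2-\delta)\sigma\geq2\kappa\sigma,
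\]
where the last step uses $2(1-|b|)\geq1-|b|^2=\sigma$. As $\Theta\geq0$, the claim follows.

Now $\mathcal E\geq\kappa\sigma^3$, and \eqref{e:lower} gives
\[
\int_XVy^a\sigma^3\geq c\int_0^{r_0}r^{5-2\gamma}\,dr\geq\frac{c'}{3-\gamma}.
\]
On the other hand, $C_3(\gamma)\leq C/(3-\gamma)$. Hence \eqref{e:pairing} yields
\begin{equation}\label{e:uniform}
\int_MQ_{2\gamma}\,\phi\dvol_g\leq-c_0\,(\delta-a)(a+2-\delta),
\end{equation}
with $c_0>0$ independent of $\gamma$.

If $\gamma\in\{2,3,n/2\}$, apply \eqref{e:uniform} to non-integer $\gamma'<\gamma$ and let $\gamma'\to\gamma$. The hypothesis $a<\delta<a+2$ persists for $\gamma'$ near $\gamma$, and both sides are continuous in $\gamma'$.
\end{proof}

For $\gamma<2$, two of the operators $L_i$ suffice and Lemma \ref{l:gradient} is not needed.

\begin{proposition}\label{p:negative2}
Suppose that $1<\gamma<2$, $\gamma\leq n/2$ and $a<\delta\leq\frac{n-2}{2}$. Then $\int_MQ_{2\gamma}\,\phi\dvol_g<0$ for every metric $g$ in the conformal class.
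\end{proposition}

\begin{proof}
Assume first that $\gamma<n/2$. We have $\int_XVL_0(y^a\sigma^2)=0$, because the boundary term is $O(\epsilon^{4-2\gamma})$. Since $L_0=L_2-8(2-\gamma)$, Lemma \ref{l:green} with $j=2$ gives
\begin{equation}\label{e:pairing2}
C_2(\gamma)\int_MQ_{2\gamma}\,\phi\dvol_g=-(\delta-a)\int_XVy^a\Psi=-(\delta-a)\int_XVy^a\Psi^*,
\end{equation}
where $\Psi^*=\Psi+\frac14\cD_{a+4}\sigma^2-2(2-\gamma)\sigma^2$. We will show that $\Psi^*\geq\sigma^3$.

By \eqref{e:contractions}, \eqref{e:difference} and \eqref{e:Lsigma},
\[
\cD_{a+4}\sigma^2=-8|Bb|^2+4\sigma|B|^2+8(\kappa+1)\sigma B(b,b)+(a\kappa+6\kappa+2-2D)\sigma^3.
\]
Let $\theta=\frac n2-D\geq0$. Then $\kappa=1+\theta+(2-\gamma)>1$, and so
\[
\Psi\geq2|B|^2-D\sigma^2+(\kappa-1)(D+\kappa)\sigma^2\geq2|B|^2-D\sigma^2+2(\kappa-1)\sigma^2.
\]
Write $b=|b|\nu$ with $|\nu|=1$, and put $q=B(\nu,\nu)\geq0$. We obtain
\[
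\Psi^*\geq2\big(|B|^2-|Bb|^2\big)-(D-2\theta)\sigma^2+\sigma|B|^2+4\sigma(1-\sigma)q+\tfrac12(3\kappa+1-D)\sigma^3.
\]
The restriction of $B$ to $\nu^\perp$ has trace $D\sigma-q$, and $|Bb|^2=(1-\sigma)|B\nu|^2$. Therefore
\[
2\big(|B|^2-|Bb|^2\big)\geq\tfrac2n(D\sigma-q)^2+2\sigma q^2\geq(D-\theta)\sigma^2-2\sigma q+2\sigma q^2.
\]
Using \eqref{e:CS} and $\sigma\leq1$, we conclude that
\[
\Psi^*\geq2\sigma(q^2+q-2\sigma q)+\tfrac14(6\kappa+1-2\theta)\sigma^3\geq2\sigma(q^2-\sigma q)+\tfrac74\sigma^3\geq\sigma^3.
\]
Hence \eqref{e:pairing2} is negative. By \eqref{e:lower} the bound is uniform for $\gamma$ near $3/2$, so the remaining case $n=3$, $\gamma=3/2$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:yamabe}]
By (K2), $\delta\leq\frac{n-2}{2}=a+\gamma-1$. Suppose that $\delta>a$. In Theorem \ref{t:yamabe}, Proposition \ref{p:negative2} contradicts $Q_{2\gamma}\geq0$. In Theorem \ref{t:main}, so does Proposition \ref{p:negative}, unless $\gamma=3$ and $\delta=\frac{n-2}{2}$. That case is excluded by Proposition \ref{p:endpoint} below. This proves \eqref{e:main}.

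Suppose now that $\delta=a>0$. If $\gamma\notin\dZ$, then $L_0y^a=0$ by \eqref{e:chain}, and Lemma \ref{l:green} gives $\int_MQ_{2\gamma}\phi\dvol_g=0$. If $\gamma\in\dZ$, then $e^{aw}\phi=\int|x-\xi|^{2\gamma-n}d\mu(\xi)$ is annihilated on $\Omega$ by the Euclidean operator $(-\Delta)^\gamma$. So $P_{2\gamma}\phi=0$, and the same integral vanishes by self-adjointness. In both cases $Q_{2\gamma}\equiv0$.
\end{proof}

\section{The Endpoint Case: $Q_6$ Curvature on Scalar-Flat Manifolds}

The remaining case is local. It follows from an integral identity that Gursky \cite{Gu} used in dimension six.

\begin{proposition}\label{p:endpoint}
Let $n\geq6$, $\delta=\frac{n-2}{2}$, $R_g\geq0$ and $Q_6\geq0$. Then $n$ is even, and the universal cover of $(M^n,g)$ is homothetic to $\dS^{n/2}\times\dH^{n/2}$.
\end{proposition}

\begin{proof}
By (K2) the Yamabe constant vanishes, so $R_g\equiv0$. The Schouten tensor $A$ is then a trace-free Codazzi tensor. The explicit formula for $Q_6$ (see \cite{J,CH}) and the Bochner formula for $A$ reduce to
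\[
Q_6=4\Delta_g|A|^2+16\tr A^3,\qquad\tfrac12\Delta_g|A|^2=|\nabla A|^2+n\tr A^3.
\]
Thus $\int_MQ_6=-\frac{16}{n}\int_M|\nabla A|^2$, which forces $\nabla A=0$. A scalar-flat, locally conformally flat, locally symmetric space is either flat or locally homothetic to $\dS^{n/2}\times\dH^{n/2}$. The flat case cannot occur, since $\pi_1(M^n)$ surjects onto the non-elementary group $\Gamma$.
\end{proof}

\section{Examples}

The two examples below prove Theorem \ref{t:sharp}. The first is classical, and its curvature was computed in \cite{GMS}.

\begin{example}[Products]\label{ex:product}
Let $M^n=\dS^{n-k-1}\times\Sigma^{k+1}$, where $\Sigma^{k+1}$ is closed hyperbolic and $1\leq k\leq\frac{n-2}{2}$. Then $\Lambda=\dS^k$ and $R_g=(n-1)(n-2k-2)$. For $a>0$,
\[
P_{2\gamma}(1)=2^{2\gamma}\,\frac{\Gamma(\frac a2+\gamma)\,\Gamma(\frac{a-k}{2}+\gamma)}{\Gamma(\frac a2)\,\Gamma(\frac{a-k}{2})}.
\]
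This vanishes for $k=a$, which gives equality in \eqref{e:main}. It also vanishes for $k=a+2$, which for $\gamma=3$ is the exception in Theorem \ref{t:main}. It is positive for $2<k-a<4$.

If $\gamma\geq4$, choose $h\in\frac12\dZ$ with $h>1$ and $\gamma-4<h<\gamma-2$, and take $k=4$ and $n=8+2h$. Then $a>0$, $R_g>0$ and $k-a=\gamma-h\in(2,4)$. This proves Theorem \ref{t:sharp} for $\gamma\geq4$.
\end{example}

For $\gamma$ slightly above $3$, the only products with $k>a+2$ and $R_g\geq0$ are scalar-flat. We make the scalar curvature positive by cutting $\Sigma^{k+1}$ open and attaching funnels.

\begin{example}[The range $3<\gamma<4$]
Let $\eta=\gamma-1\in(2,3)$ and $n=2k+2$, so that $a=k-\eta$. The integer $k$ will be large.

\emph{Step 1: reduction to $\dH^{k+1}$.}
Let $\Gamma\leq\Isom(\dH^{k+1})$ be torsion-free and convex cocompact, and let $U>0$ be a smooth $\Gamma$-invariant function on $\dH^{k+1}$. Write $x=(x',x'')\in\dR^k\times\dR^{k+2}$ and $z=(|x''|^2+t^2)^{1/2}$. Assume that $z^{-a}U(x',z)$ extends to a positive smooth function of $(x',z^2)$ near $\Omega\cap\dR^k$. Then
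\[
g=U^{2/a}\,(g_{\dH^{k+1}}\oplus g_{\dS^{k+1}})=U^{2/a}|x''|^{-2}|dx|^2
\]
is a smooth metric on $M^n=\Omega/\Gamma$. The product metric is scalar-flat, so $R_g$ has the sign of $-\Delta_{\dH^{k+1}}U^{k/a}$.

The ratio $z/t$ is the hyperbolic cosine of the distance to $\dH^{k+1}\subset\dH^{n+1}$. In Fermi coordinates one finds, for any function $W=W(x',z)$,
\[
L_i\big((t/z)^{a+2i}W\big)=(t/z)^{a+2i+2}\,\widetilde L_iW,\qquad\widetilde L_i=-\Delta_{\dH^{k+1}}+(a+2i)(2i-\eta).
\]
Put $\cP=\widetilde L_0\widetilde L_1\widetilde L_2\widetilde L_3$, and suppose that $\cP U>0$. Apply Lemma \ref{l:green} with $j=4$ to $\Phi=(t/z)^aU$, for which $\phi=1$. By \eqref{e:poisson}, $V_f\geq c\int_Mf$ on a fixed ball whenever $f\geq0$. Hence $\int_Mf\,P_{2\gamma}(1)\geq c'\int_Mf$ for all such $f$. So $\cP U>0$ implies $Q_{2\gamma}>0$.

\emph{Step 2: the model function.}
Let $\rho$ be the signed distance to a hyperplane in $\dH^{k+1}$, and let $\tau=\tanh\rho$. On functions of $\rho$ the Laplacian is $\Delta=\partial_\rho^2+k\tau\partial_\rho$. Consider the harmonic function
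\[
u(\rho)=c_k\int_\rho^\infty\cosh^{-k}\rho'\,d\rho',
\]
where $c_k\asymp\sqrt k$ is chosen so that $u(-\infty)=1$. We claim that for large $k$, the function $\cP(u^{a/k})$ is positive on $\dR$ and bounded away from zero for $\rho\leq0$. The sign comes from
\[
\Pi=\prod_{i=0}^3(2i-\eta)>0.
\]
All constants in this step are independent of $k$.

Let $\rho\leq0$, so that $\frac12\leq u\leq1$. Write $u^{a/k}=u+k^{-1}G_k(u)$. Each derivative of $G_k$ is bounded on $[\frac12,1]$. Put $\partial=k^{-1/2}\partial_\rho$, $\zeta=\sqrt k\,\tau$ and $\psi=-\partial u$. Then
\[
k^{-1}\Delta=\partial^2+\zeta\partial,\qquad\partial\psi=-\zeta\psi,\qquad\partial\zeta=1-\zeta^2/k,\qquad0<\psi\leq Ce^{-\zeta^2/2}.
\]
For $1\leq l\leq4$, the function $(k^{-1}\Delta)^lG_k(u)$ is thus a sum of boundedly many terms $G_k^{(i)}(u)\psi^j\zeta^p$, with $j\geq1$ and bounded coefficients. It is therefore bounded, and
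\[
\cP(u^{a/k})=k^4\big(\Pi u+O(1/k)\big)\qquad(\rho\leq0).
\]

Let $\rho\geq0$. Then $u=\cosh^{-k}\rho\cdot I(\tau)$, where
\[
I(\tau)=c_k\int_0^1(1-T^2)^{\frac k2-1}(1+\tau T)^{-k}\,dT.
\]
Put $\lambda=\tau+k^{-1/2}$. The integrand is at most $e^{-ck(T^2+\tau T)}$, and it is at least $c$ for $T\leq1/(2k\lambda)$. Differentiating under the integral gives $|I^{(l)}|\leq C_l\lambda^{-l}I$. Also $|\log I|\leq C\log k$.

Let $\cS$ be the algebra of sequences $f_k\in C^\infty[0,1]$ with $|f_k^{(l)}|\leq C_l\lambda^{-l}$ for all $l\geq0$. The preceding bounds show that
\[
u^{a/k}=\cosh^{-a}\rho\cdot I\cdot I^{-\eta/k},\qquad I^{-\eta/k}\in1+\tfrac{\log k}{k}\,\cS.
\]
With $p=a+2i$, a direct computation gives $\widetilde L_i(\cosh^{-p}\rho\cdot F(\tau))=\cosh^{-p-2}\rho\cdot N_pF$, where
\[
N_pF=-(1-\tau^2)F''+(2p+2-k)\tau F'+p(p+1-k)F.
\]
Here $N_kI=0$, because $u$ is harmonic, and $N_p=N_k+(2i-\eta)(2\tau\partial_\tau+p+1)$. Hence
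\begin{align*}
\frac{N_p(If)}{kI}={}&\frac1k\Big((k+2)\tau f'-(1-\tau^2)\big(f''+2\tfrac{I'}{I}f'\big)\Big)\\
&+\frac{2i-\eta}{k}\Big(2\tau f'+2\tau\tfrac{I'}{I}f+(p+1)f\Big).
\end{align*}
Since $\tau\leq\lambda$ and $\lambda^{-2}\leq k$, this linear map preserves $\cS$. It sends $1$ into $(2i-\eta)+k^{-1}\cS$. Applying it for $i=0,1,2,3$, we get
\[
\cP(u^{a/k})=k^4\cosh^{-a-8}\rho\cdot I\cdot\big(\Pi+O(\tfrac{\log k}{k})\big)\qquad(\rho\geq0).
\]
This proves the claim, and we now fix such a $k$.

\emph{Step 3: closing up.}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\ell>1$, define $u_\ell$ by $u_\ell'=\chi(\rho+\ell)u'$ and $u_\ell(+\infty)=0$. Then $u_\ell=u$ for $\rho\geq1-\ell$, and $u_\ell$ is constant for $\rho\leq-\ell$. Moreover $\Delta u_\ell=\chi'u'$ is nonpositive and not identically zero. As $\ell\to\infty$, we have $u_\ell\to u$ in $C^8(\dR)$. By Step 2 we may fix $\ell$ so that $\cP(u_\ell^{a/k})>0$.

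The group is obtained as in Gromov--Thurston \cite{GT}. The orthogonal group over $\dZ[\sqrt2]$ of the form $x_1^2+\dots+x_{k+1}^2-\sqrt2x_0^2$ gives a cocompact lattice in $\Isom(\dH^{k+1})$ containing the reflection in a hyperplane $H$. By residual finiteness, it has a torsion-free normal subgroup $\Gamma_1$ of finite index whose nontrivial elements move every point by more than $4\ell+4$. The product of the reflections in two $\Gamma_1$-translates of $H$ lies in $\Gamma_1$. So distinct translates are more than $2\ell+2$ apart.

Let $\mathcal C$ be the closure of a component of the complement of these translates, and let $\Gamma$ be its stabilizer in $\Gamma_1$. Then $\mathcal C$ is convex and $\mathcal C/\Gamma$ is compact. Thus $\Gamma$ is convex cocompact, and $\Lambda=\partial_\infty\mathcal C$ contains a $(k-1)$-sphere.

Now let $\rho$ be the signed distance to $\partial\mathcal C$, negative inside $\mathcal C$, and set $U=u_\ell(\rho)^{a/k}$. This function is smooth and $\Gamma$-invariant, and $\cP U>0$. Every point of $\Omega\cap\dS^k$ lies beyond a wall of $\mathcal C$. In coordinates where that wall is $\{x_k=0\}$, we have $z^{-a}U=R^{-a}I(x_k/R)^{a/k}$ for $x_k>0$, with $R=(x_k^2+z^2)^{1/2}$. So the regularity assumption of Step 1 holds.

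The resulting metric has $Q_{2\gamma}>0$, $R_g\geq0$ and $R_g\not\equiv0$. Let $\psi_1>0$ be the first eigenfunction of its conformal Laplacian, whose eigenvalue is positive. For small $\epsilon>0$, the metric $(1+\epsilon\psi_1)^{\frac{4}{n-2}}g$ has positive scalar curvature, and its $Q_{2\gamma}$ is still positive. Finally,
\[
\dimH(\Lambda)\geq k-1>k-\eta=\frac{n-2\gamma}{2}.
\]
This completes the proof of Theorem \ref{t:sharp}.
\end{example}

\end{document}
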